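# Connectivity of the pairwise key distribution scheme: exact laws for on/off channels and the disk model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pairwise key distribution scheme of Chan et al. when links are limited by independent on/off channels, by a transmission range on the unit torus, or by both. For each fixed $k$ we determine the probability of $k$-connectivity up to $o(1)$, uniformly over all $K\ge2$ and all channel parameters. The answer depends on the communication model only through the probability that a channel is available. This proves the equivalence of the disk and on/off models which Yağan and Makowski suggested on the basis of simulations. We also show that, with high probability, connectivity equals minimum degree throughout the evolution of the on/off model. The same holds with a transmission range while the link probability of nodes within range stays away from one, and this restriction cannot be dropped.

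## I. Introduction

Sensors with little memory and computing power can secure their links with keys distributed at random before deployment, an idea due to Eschenauer and Gligor [1]. In the pairwise scheme of Chan, Perrig and Song [2], each of $n$ sensors selects $K$ others and shares a dedicated key with each of them. Under full visibility the result is the random $K$-out graph, which is connected with high probability if and only if $K\ge2$ [3], [4].

Yağan and Makowski [5] let each channel be available independently with probability $p$. They assumed that $p_n\to p^\star$ and
$$p_n\Big(2K_n-\frac{K_n^2}{n-1}\Big)\sim c\log n .$$
They proved that the probability of connectivity tends to zero if $c<\tau(p^\star)$ and to one if $c>\tau(p^\star)$. Here $\tau(p)=2/(1-p^{-1}\log(1-p))$, with $\tau(0)=1$ and $\tau(1)=0$. Yavuz, Zhao, Yağan and Gligor sharpened this to zero-one laws with an additive error term, for minimum degree at least $k$ [6] and then for $k$-connectivity [7]. These laws concern fixed $k$ and on/off channels.

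Simulations in [5] suggested that the same threshold governs the disk model on the torus, once $p$ is replaced by $\pi\rho^2$. That problem was left open, and to our knowledge it has remained so. The disk model results of [8], [9] concern the Eschenauer–Gligor scheme.

In this paper we treat a model which contains both types of channel. We find its probability of $k$-connectivity with no condition on the parameters other than $K\ge2$. We also prove hitting time results, including ones where $k$ grows arbitrarily with $n$.

The model is described in Section II. The results are stated in Section III and discussed in Section IV. The remaining sections contain the proofs.

Limits are taken as $n\to\infty$, and "whp" means with probability tending to one. We write $N=n-1$ and $L=\log n$, and assume $n$ large. Implicit constants may depend on quantities declared fixed, but never on $K$ or on the channel parameters. The minimum degree and the vertex connectivity of a graph are denoted by $\delta$ and $\kappa$.

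## II. The model

Each node $i\in\{1,\dots,n\}$ selects a uniform set $\Gamma_i$ of $K$ other nodes. The graph $\mathbb H$ joins $i$ and $j$ if either has selected the other. Put
$$\alpha=K/N,\qquad \lambda=2\alpha-\alpha^2,$$
so that $\lambda$ is the edge probability in $\mathbb H$.

Node $i$ has a uniform position $X_i$ on the torus $(\mathbb R/\mathbb Z)^2$, and each unordered pair has a uniform label $V_{ij}\in[0,1]$. All these variables are independent. Given $0\le\rho\le1/\sqrt2$ and $0\le p\le1$, the channel $ij$ is *up* if $\|X_i-X_j\|\le\rho$ and $V_{ij}\le p$. The graph $G=G(n;K,\rho,p)$ consists of the edges of $\mathbb H$ whose channels are up. The *on/off model* of [5] is the case $\rho=1/\sqrt2$, and the *disk model* is the case $p=1$.

Let $a=a(\rho)$ be the area of a disk of radius $\rho$ on the torus. It equals $\pi\rho^2$ for $\rho\le1/2$. In general $2\rho^2\le a\le\pi\rho^2$, and $a(\theta\rho)\ge\theta^2a(\rho)$ for $\theta\le1$. We set
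$$s=pa,\qquad \mu=p\lambda,\qquad D=na,\qquad d=Ns\lambda .$$
Thus $s$ is the probability that a channel is up, and $\mu$ is the link probability of two nodes within range. By translation invariance, the channels along the edges of any fixed forest are up independently.

Conditioning on $X_i$ and $\Gamma_i$ shows that the degree of node $i$ is distributed as the independent sum
$$\xi_s=\mathrm{Bin}(K,s)+\mathrm{Bin}(N-K,\alpha s).$$
Its mean is $d$, and $Ks\le d\le2Ks$. Call a node *low* if its degree is less than $k$. The expected number of low nodes is
$$\Lambda_k=\Lambda_k(s)=n\,\mathbb P[\xi_s<k].$$

A *path* is a family $(\rho(s),p(s))$, $0\le s\le1$, nondecreasing in both coordinates, with $p(s)\,a(\rho(s))=s$. It defines an increasing family of graphs $G_s$, and we refer to $s$ as time. Every pair $(\rho,p)$ lies on a path. The *on/off path* has $\rho=1/\sqrt2$ and $p=s$.

## III. The results

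Throughout, $K=K_n$ is any sequence with $2\le K_n<n$. The parameters $\rho,p$ and the paths may depend arbitrarily on $n$.

### A. Minimum degree

**Theorem 3.1.** *For each fixed $k\ge1$, we have $\mathbb P[\delta(G)\ge k]=e^{-\Lambda_k}+o(1)$.*

### B. Connectivity

**Theorem 3.2.** *For each fixed $k\ge1$,*
$$\sup_{K\ge2,\ \rho,\ p}\ \Big|\,\mathbb P[G\text{ is $k$-connected}]-e^{-\Lambda_k}\Big|\longrightarrow0 .$$
*In particular,*
$$\mathbb P[G\text{ is connected}]=\exp\Big(-n(1-s)^K\Big(1-\frac{sK}{n-1}\Big)^{n-1-K}\Big)+o(1).$$

Since $\Lambda_k$ depends on $\rho$ and $p$ only through $s$, the question raised in [5] has a positive answer.

**Corollary 3.3.** *Let $\rho_n\le1/2$ and $p_n=\pi\rho_n^2$. For each fixed $k$, the probabilities of $k$-connectivity in the disk model with range $\rho_n$ and in the on/off model with parameter $p_n$ differ by $o(1)$. In particular, the zero-one law of [5] holds in the disk model.*

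### C. Hitting times

**Theorem 3.4.** *Along any path, each of the following holds whp.*

*(a) For fixed $k\ge 1$ and all $s$, we have $\kappa(G_s)\ge k$ if and only if $\delta(G_s)\ge k$.*

*(b) For fixed $\varepsilon>0$, we have $\kappa(G_s)=\delta(G_s)$ at all times $s$ at which $\mu\le1-\varepsilon$.*

*(c) If the path is the on/off path, then $\kappa(G_s)=\delta(G_s)$ for all $s\in[0,1]$.*

Theorem 3.2 follows at once from Theorem 3.1 and part (a). One might hope that $\kappa=\delta$ whp for all parameters, but this is false.

**Proposition 3.5.** *Let $K=n-1$, $p=1$ and $1-a=c\,n^{-4/3}$, with $c>0$ a small constant. Then $\liminf\mathbb P[\kappa(G)<\delta(G)]>0$.*

## IV. Discussion and comments

### A. Comparing with the zero-one laws

Theorem 3.2 gives the probability inside the critical window. It needs neither a limit for $p_n$ nor the conditions $\limsup p_n<1$ and $n-2K_n\to\infty$ of [6]. It also describes the passage to full visibility. For example, if $K\ge2$ is fixed and $1-s\sim\beta n^{-1/K}$, the probability of connectivity tends to $\exp(-(\beta/e)^K)$.

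The condition $K\ge2$ is necessary, since for $K=1$ already $\mathbb H$ is whp disconnected. The theorems also hold for edge connectivity, which lies between $\kappa$ and $\delta$.

### B. Comparing with other random graphs

Theorem 3.4(c) extends the hitting time theorem of Bollobás and Thomason [10] from the complete graph to every $K$-out graph with $K\ge2$. When $K=n-1$, our model is a soft random geometric graph. Penrose proved hitting time results for ordinary geometric graphs [11], and determined the connectivity probability of soft ones in the cube [12]. For large $K$ our model is close to his. For small $K$ the edges are far from independent.

Several ideas below come from earlier work. Counting spanning trees and using negative association follow [5], and the estimate for sets of linear size follows [3]. The use of cells, and of extreme points of a small component, follows Penrose [11], [12]; see also Hu [13] for spheres.

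### C. What is not covered

Part (b) covers the whole path when $K\le(1-\varepsilon')n$ for a fixed $\varepsilon'>0$. We do not determine when $\kappa=\delta$ if a range constraint is present, $\mu\to1$ and $\delta$ is unbounded. Proposition 3.5 shows that equality can fail there. Regions with boundary are not considered.

## V. Preparatory results

We use Chernoff bounds without comment. If $\Gamma$ is a uniform $j$-subset of a finite set $A$ and $y_z\ge0$, Maclaurin's inequality reads
$$\mathbb E\Big[\prod_{z\in\Gamma}y_z\Big]\le\Big(\frac1{|A|}\sum_{z\in A}y_z\Big)^{j}.\tag{1}$$

Here is a typical use. Condition on the positions, and assign to each node $i$ of a set $S$ at least $h$ nodes outside $S$ within distance $\rho$ of $i$. Averaging over the labels and then applying (1) to each $\Gamma_i$ gives
$$\mathbb P[\text{no }i\in S\text{ is adjacent to a node assigned to it}]\le(1-ph/N)^{K|S|}\le e^{-\mu h|S|/2}.\tag{2}$$

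Let $Z$ be a function of independent variables, and let $Z^B$ result from resampling a block $B$ of them. If the blocks cover all the variables, then
$$\operatorname{Var}Z\le\sum_B\mathbb E\big[(Z-Z^B)_+^2\big].\tag{3}$$
This is the Efron–Stein inequality [14]. The blocks may overlap, since every nonconstant term of the Hoeffding decomposition is still counted at least once.

We also need the inequality of Macbeath and Kneser [15]: nonempty compact subsets $A,B$ of the torus satisfy
$$\operatorname{area}(A+B)\ge\min\big(1,\ \operatorname{area}(A)+\operatorname{area}(B)\big).\tag{4}$$

**Lemma 5.1.** *If $k\le L^3$ and $\Lambda_k\ge1$, then $d\le2L^3$ and $\mathbb P[\delta(G)\ge k]=O(L^6/\Lambda_k)$.*

**Proof.** If $d>2L^3$, then $\Lambda_k\le ne^{-d/8}<1$. This proves the first claim.

Let $Z$ count the low nodes. For each node $z$, resample the block $(X_z,\Gamma_z,(V_{zj})_j)$. Let $Y_z$ count the originally low nodes among $z$ and its new neighbors. Only these nodes can cease to be low, so $Z-Z^B\le Y_z$.

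Given the original variables, $v$ is a new neighbor of $z$ with probability $s$ if $z\in\Gamma_v$, and $\alpha s$ otherwise. Hence $\sum_z\mathbb E[Y_z]=(1+d)\Lambda_k$. Also $Y_z\le1+4L^3$, except with probability $e^{-L^3/2}$. Now (3) gives $\operatorname{Var}Z=O(L^6\Lambda_k)$, and Chebyshev's inequality concludes. ∎

## VI. A proof of Theorem 3.1

If $K<k$, then $\Lambda_k\ge n(1-\alpha)^{N-K}=\Omega(n)$ and Lemma 5.1 applies. If $K\ge k$, then $\Lambda_k$ decreases continuously from $n$ to $0$ along any path. By monotonicity and passage to subsequences, we may assume that $\Lambda_k\to\ell\in(0,\infty)$. Then $d=O(L)$.

### A. The case $K\le L^6$

Put $f(j)=\mathbb P[\mathrm{Bin}(j,s)<k]$. Given $\mathbb H$, node $v$ is low with probability $f_v=f(\deg_{\mathbb H}v)\le f(K)$. We first note that
$$f(K)\le n^{-1/3}.$$
If $Ks\ge0.6L$, this is a Chernoff bound. Otherwise it follows from $\Lambda_k/n\ge f(K)(1-\alpha s)^{N-K}\ge f(K)n^{-0.6-o(1)}$.

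The sum $\Sigma=\sum_vf_v$ has mean $\Lambda_k$. Replacing $\Gamma_z$ by an independent copy $\Gamma_z'$ lowers $\Sigma$ by at most $\sum_{v\in\{z\}\cup\Gamma_z'}f_v\le(K+1)f(K)$. By (3),
$$\operatorname{Var}\Sigma\le(K+1)^2f(K)\Lambda_k\to0.$$
Thus $\Sigma\to\ell$ in probability.

Call a node *exceptional* if it lies on a cycle of $\mathbb H$ of length at most four, or in a pair of nodes that selected each other. The expected number of such nodes is $O(K^4)$. They contribute $o(1)$ to $\mathbb E[\Sigma]$, and whp none is low, so we discard them. Also, $\mathbb H$ whp has maximum degree at most $3L^6$.

Condition on $\mathbb H$, and let $I_v$ indicate that $v$ is low. It is independent of the indicators outside the set $B_v$ of nodes within distance two of $v$ in $\mathbb H$. By the Chen–Stein bound [16, Theorem 1], the probability that all the $I_v$ vanish differs from $\exp(-\sum_vf_v)$ by at most
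$$\sum_v\sum_{u\in B_v}f_uf_v+\sum_v\sum_{u\in B_v\setminus\{v\}}\mathbb E[I_uI_v].\tag{5}$$

The edges at two nonexceptional nodes $u,v$ form a forest. If $u$ and $v$ are not adjacent in $\mathbb H$, then $I_u$ and $I_v$ are therefore independent. If $u$ selected $v$, the $K$ selections of $v$ avoid $u$, and so $\mathbb E[I_uI_v]\le f_uf(K)$. Hence (5) is $O(L^{12}f(K)\Sigma)$, which tends to zero in probability.

### B. The case $K>L^6$

Now $s=O(L^{-5})$, so $\mathbb P[\xi_s=j]\sim e^{-d}d^j/j!$ for fixed $j$. Therefore
$$ne^{-d}d^{k-1}/(k-1)!\to\ell,\qquad d\sim L.\tag{6}$$

Generate $\Gamma_i$ by giving the other nodes independent uniform marks and taking the $K$ smallest. Whp every $\Gamma_i$ contains all marks below $(1-L^{-2})\alpha$ and none above $(1+L^{-2})\alpha$. Thus $G$ lies whp between two *soft graphs*, in which pairs within distance $\rho$ are joined independently with probability $\mu(1+O(L^{-2}))$. Their mean degrees are $d+o(1)$, so they satisfy (6).

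It suffices to show that, in a soft graph satisfying (6), the $m$th factorial moment of the number of low nodes tends to $\ell^m$ for each fixed $m$. We keep the letters $\mu,d$ for its parameters.

Condition on $X_1,\dots,X_m$. For $z>m$, let $A_z$ be the set of neighbors of $z$ in $\{1,\dots,m\}$. These sets are i.i.d. Suppose first that $\mu\le L^{-2}$, or that the disks of radius $\rho$ around $X_1,\dots,X_m$ are disjoint. Then
$$\mathbb P[A_z=\{i\}]=\frac{d+o(1)}n,\qquad \mathbb P[|A_z|\ge2]=o(1/n).$$
Independently, nodes $1,\dots,m$ span no edge with probability $1-o(1)$. If they are all low, at most $m(k-1)$ of the sets $A_z$ are nonempty. The multinomial formula shows that they are all low with probability $(1+o(1))(\ell/n)^m$, uniformly in these positions.

It remains to consider $\mu>L^{-2}$, when $D=O(L^3)$. The disks are whp disjoint, and we must show that the other configurations are negligible. Group the $m$ nodes into clusters according to the components of the union of the disks.

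In each cluster choose a node $x$. If the cluster has $j\ge2$ nodes, choose $x$ and $y$ at the maximal distance $u\rho$, where $u\le2m$. Another node is adjacent to $x$ with probability $d/N$. It is adjacent to $y$ but not to $x$ with probability $dh/N$, where
$$h\ge\max(1-\mu,\ cu)$$
for some $c=c(m)>0$. These possibilities are mutually exclusive, also across clusters, and each must occur fewer than $k$ times. By the multinomial formula and (6), each cluster contributes a factor $O(1/n)$, and each cluster with $j\ge2$ a further factor $O(e^{-dh/2})$.

After summing over labels and integrating over positions, a singleton contributes $O(1)$. A cluster with $j\ge2$ contributes
$$O\Big(D^{j-1}\int_0^{2m}u^{2j-3}e^{-dh/2}\,du\Big).$$
If $\mu\le1/2$, this is $o(1)$ because $h\ge1/2$. If $\mu>1/2$, then $D=O(L)$ and it is $O((D/d^2)^{j-1})=o(1)$. ∎

## VII. A proof of Theorem 3.4 (Part I)

Fix $\varepsilon\in(0,1/2]$, and put $\eta=\varepsilon/64$ and $b=4\eta$. Call $k\in\{1,\dots,N\}$ *small* if $k\le L^3$, and *large* otherwise. Let $s_k$ be the last time at which
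$$\mathbb P[\xi_s<k]\ge n^{-1+\eta}\quad(k\text{ small}),\qquad d\le(1-\eta)k\quad(k\text{ large}).\tag{7}$$
Let $\mathcal E_k$ be the event that $\kappa(G_s)<k\le\delta(G_s)$ for some $s$. Call an event *likely* if it fails with probability $O(n^{-\eta/2})$ for small $k$, and $O(n^{-3})$ for large $k$.

**Proposition 7.1.** *The event $\delta(G_{s_k})<k$ is likely. If $s_k=1$, or if $\mu\le1-\varepsilon$ at time $s_k$, then the complement of $\mathcal E_k$ is likely.*

This implies part (b). Indeed, suppose that $\kappa(G_s)<\delta(G_s)=k$ at a time when $\mu\le1-\varepsilon$. Either $s\le s_k$ and $\delta(G_{s_k})\ge k$, or the second assertion applies and $\mathcal E_k$ occurs. The sum of the failure probabilities over all $k$ is $O(L^3n^{-\eta/2})$.

The first assertion follows from Lemma 5.1 for small $k$, and from a Chernoff bound on one degree for large $k$. It implies the second when $s_k=1$.

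From now until the end of Section VIII we take $s=s_k<1$, so that equality holds in (7). All parameters refer to this time, and $\mu\le1-\varepsilon$. We have
$$k\le2d\le4K,\qquad d\le2L^3\text{ for small }k,\qquad d\ge0.4L\text{ if }s\le\tfrac12,\qquad D\ge0.4L.\tag{8}$$
For small $k$, the first bound is Markov's inequality and the second is Lemma 5.1. The third follows from $e^{-2d}\le\mathbb P[\xi_s=0]\le n^{-1+\eta}$. The last follows from $D\ge\max(d,ns)$.

For $t\in(0,1)$ write
$$x=(1-t)s,\qquad \phi=1-x,\qquad \sigma=1-\alpha x,\qquad g=\mathbb E[t^{\xi_s}]=\phi^K\sigma^{N-K},$$
and set $\Phi=n\,t^{1-k}g^{1+b}$.

**Lemma 7.2.** *If $k$ is small, some $t\in[n^{-1+\eta},1)$ gives $\Phi\le n^{-2\eta}$. If $k$ is large, $t=1-\eta$ gives $\Phi\le ne^{-\eta^2k}$.*

**Proof.** For large $k$, use $g\le e^{-\eta(1-\eta)k}$, $t^{1-k}\le e^{k\eta/(1-\eta)}$ and $(1+4\eta)(1-\eta)^2\ge1+\eta$.

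For small $k$, put $\psi(t)=t^{1-k}\mathbb E[t^{\xi_s}]$. The sequence $\pi_j=\mathbb P[\xi_s=j]$ is positive and log-concave. With $t_0=\pi_{k-1}/\pi_k$, the product $\pi_jt_0^j$ is therefore maximal at $j=k-1$. For $t_1=t_0k/(k+1)$, summing a geometric series gives
$$\psi(t_1)\le e(k+1)\pi_{k-1}\le e(k+1)n^{-1+\eta}.$$
This forces $t_1<1$, since $\psi\ge\mathbb P[\xi_s\ge k]$ on $[1,\infty)$.

Take $t=\max(t_1,n^{-1+\eta})$. The terms of $\psi$ with $j<k$ are nonincreasing in $t$, and the others sum to at most $t$. Hence $\psi(t)\le7kn^{-1+\eta}$. Finally, $\Phi\le n\psi(t)^{1+b}\le n^{-2\eta}$. ∎

Fix this $t$. Put $s_+=\min(2s,1)$, $G_-=G_s$ and $G_+=G_{s_+}$. If $s_+<1$, then $\mathbb E[t^{\xi_{2s}}]\le g^2$, and so
$$\mathbb P[\delta(G_+)<k]\le\Phi.\tag{9}$$

Let $\partial S$ be the set of nodes outside $S$ with a neighbor in $S$ in $G_-$. An *obstruction* is a set $S$ which is connected in $G_+$ and has $|S|\ge2$ and $|\partial S|<k$. A *split* is a partition $(S_0,T,U_0)$ of the nodes with $|T|<k$, with $S_0,U_0$ nonempty, and with no edge of $G_-$ between $S_0$ and $U_0$. Set
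$$m_1=L^{1/2}\quad(k\text{ small}),\qquad m_1=L^{3/2}\quad(k\text{ large}),\qquad \gamma=\varepsilon^2/200 .$$

The following four lemmas are proved in the next section.

**Lemma 7.3.** *It is likely that no obstruction has size at most $m_1$.*

**Lemma 7.4.** *If $d<L^{3/4}$, it is likely that no obstruction has size in $(m_1,n/2]$.*

**Lemma 7.5.** *If $d\ge L^{3/4}$, it is likely that every obstruction $S$ with $|S|>m_1$ has a node with fewer than $\gamma D$ nodes outside $S\cup\partial S$ within distance $\rho$.*

**Lemma 7.6.** *If $d\ge L^{3/4}$, it is likely that every split has a side, $S_0$ or $U_0$, each of whose nodes has at least $\gamma D$ nodes of the other side within distance $\rho$.*

Suppose that these conclusions hold, and that a graph $G'$ between $G_-$ and $G_+$ has $\kappa(G')<k\le\delta(G')$. Choose a separating set $T$ with $|T|<k$, and group the components of $G'-T$ into a split. Every component is an obstruction.

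If $d<L^{3/4}$, a smallest component contradicts Lemma 7.3 or 7.4. Otherwise, a component on the side given by Lemma 7.6 contradicts Lemma 7.3 or 7.5. So no such $G'$ exists.

Before time $s$ we have $\delta<k$. If $s_+<1$, then by (9) it is likely that $\delta(G_+)\ge k$. In that case $G_+$ and all later graphs are $k$-connected. This proves Proposition 7.1.

## VIII. Bounding probabilities

An oriented tree is *present* if, for each arc $i\to j$, we have $j\in\Gamma_i$ and the channel $ij$ is up at time $s_+$. Every set connected in $G_+$ is spanned by a present tree. By Cayley's formula, the expected number of present trees on $w$ nodes is at most
$$\binom nw w^{w-2}(2\alpha s_+)^{w-1}\le n(14d)^w.\tag{10}$$
Given that a tree is present, the remaining selections of each node are uniform among the remaining nodes. We call these selections *free*.

### A. A proof of Lemma 7.3

Fix an oriented tree on a set $S$ with $2\le|S|=m\le m_1$. It has $m-1$ arcs, so some node $u$ has no outgoing arc and another node $v$ has at most one. Condition on the presence of the tree, on the positions of $S$, and on $\Gamma_u,\Gamma_v$.

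Put $\beta_z=1$ for $z\in\Gamma_u$, and $\beta_z=\alpha$ otherwise. Then $\sum_{z\ne u}\beta_z=N\lambda$. The links from different nodes $z\notin S$ to $\{u,v\}$ are independent. Node $z$ is adjacent to $u$ with probability $\beta_zs$. If $z\in\Gamma_v$, it is adjacent to $v$ but not to $u$ with probability at least $s(1-\beta_zp)$. The conditional mean of $t^{|\partial S|}$ is thus at most
$$\prod_{z\notin S}(1-\beta_zx)\cdot\prod_{z\in\Gamma_v\setminus S}\big(1-x(1-\beta_zp)\big).\tag{11}$$

Average the second product over $\Gamma_v$. By (1) the result is at most $(1-x\theta)^{K-1}$, where
$$\theta=\frac1N\sum_{z\notin S}(1-\beta_zp)\ge1-\mu-\frac mN\ge\frac\varepsilon2 .$$
We claim that
$$1-x\theta\le\phi^{\varepsilon/4}\qquad\text{and}\qquad \alpha x\le\phi.\tag{12}$$
For $x\le1/2$, the second bound is clear and the first follows from $\phi\ge e^{-2x}$. If $x>1/2$, then $k$ is small and $s>1/2$, so $K\le4L^3$. Since $\phi\ge t\ge n^{-1+\eta}$, we have $2\alpha+m/N=o(\phi)$. This gives the second bound, and also $1-x\theta\le1.1\phi\le\phi^{1/2}$.

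Because $\sigma\ge\phi^\alpha$, we have $g\ge\phi^{2K}$. Using $K-1\ge K/2$, we find
$$(1-x\theta)^{K-1}\le\phi^{K\varepsilon/8}\le g^b .$$

Now average the first product in (11) over $\Gamma_u$. By (1) and (12), the result is at most
$$\sigma^{N-K-m}(\phi+xm/N)^K\le g\,e^{2m\alpha x/\phi}\le g\,e^{2m}.$$
By Markov's inequality, $|\partial S|<k$ has probability at most $e^{2m}t^{1-k}g^{1+b}$, given the presence of the tree. With (10), the failure probability is at most
$$\Phi\sum_{m\le m_1}(14e^2d)^m .$$
The sum is $n^{o(1)}$ for small $k$, and $e^{O(L^{5/2})}$ for large $k$. Lemma 7.2 concludes the proof. ∎

### B. A proof of Lemma 7.5

Let $S$ be an obstruction of size $m>m_1$. The set $R=S\cup\partial S$ is connected in $G_+$, and its size satisfies $w\le m+2d\le m+4K$. For given $m,w$, we sum over a present tree on $R$ and over the subset $S$. By (10), the expected number of choices is at most $n(28d)^w$. The number of free selections of $S$ is at least
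$$Km-w\ge Km/3.\tag{13}$$

Condition on the presence of the tree and on all positions. Suppose that each node of $S$ has $\gamma D$ nodes outside $R$ within range. As in (2), the free selections of $S$ give no edge leaving $R$ with probability at most
$$(1-p\gamma D/N)^{Km/3}\le e^{-\gamma dm/6}.$$
The failure probability is therefore at most
$$n^2\sum_{m>m_1}(28d)^{m+2d}e^{-\gamma dm/6}.$$
This is $O(n^{-3})$, because $dm_1\ge L^{5/4}$ and $\log(28d)=o(\min(d,m_1))$. ∎

### C. A proof of Lemma 7.4

By (7) and (8), $k$ is small, $s>1/2$ and $K\le2L^{3/4}$. Put $q=1-s$. From $q^Ke^{-2d}\le\mathbb P[\xi_s=0]\le n^{-1+\eta}$ we get $q^K\le n^{-0.9}$, and in particular $q\to0$.

With probability $1-O(n^{-3})$, every node has at most $2qN+20L$ channels down at time $s$. In the bounds below we condition on positions and labels with this property.

Keep the notation of the preceding proof, and put $\tilde q=2q+(20L+w)/N$. Each free selection of $S$ must lie in $R$ or use a channel that is down. For $m\le10^{-5}n$, (1), (10) and (13) bound the contribution of the pair $(m,w)$ by
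$$n(56K)^{m+4K}\,\tilde q^{\,Km/3}\le n\big(e^3\tilde q^{\,1/3}\big)^{Km}.$$
If $m\le\sqrt n$, then $\tilde q\le3\max(q,n^{-0.4})$, and the bound is at most $n^{1-m/4}$. If $\sqrt n<m\le10^{-5}n$, then $\tilde q\le2\cdot10^{-5}$, and it is at most $n\,(0.6)^m$.

Finally let $y=m/n\in[10^{-5},1/2]$. Apart from channels that are down, nodes of $S$ select only in $R$, and nodes outside $R$ select only outside $S$. A union bound over $S$ and $\partial S$ gives
$$\binom nm n^k(y+o(1))^{2m}(1-y+o(1))^{2(n-m-k)}\le\big(y^y(1-y)^{1-y}\big)^ne^{o(n)},$$
which is exponentially small. These contributions sum to $O(n^{-3})$. ∎

### D. A proof of Lemma 7.6

Divide the torus into $J^2$ square *cells*, with $J=\lceil1/(\gamma\rho)\rceil$. Their side lies between $\gamma\rho/2$ and $\gamma\rho$. The mean number of nodes in a cell is $\nu=n/J^2=\Theta(D)$, and $J^2\le n$. Put
$$\rho'=(1-4\gamma)\rho,\qquad a'=a(\rho')\ge(1-8\gamma)a,\qquad r=\lceil a'J^2\rceil=O(1).$$
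If two cells are at distance at most $\rho'$, all their points are within distance $\rho$ of each other.

Let $W_0=\lceil20/\gamma\rceil$, and fix a constant $W\ge W_0+2r$. A *window* is a block of $W\times W$ cells, or the whole torus if $J\le W$. We show that two properties are likely.

**(C1)** *Take two cells at distance at most $\rho'$, possibly equal, and disjoint sets of at least $\gamma\nu$ nodes, one in each. Then $G_-$ has an edge between these sets.*

With $j=\lceil\gamma\nu\rceil$, (2) bounds the failure probability by $J^4(e\nu/j)^{2j}e^{-\mu j^2/2}$. This is $O(n^{-3})$, since $j=\Omega(L)$ and $\mu j=\Omega(d)\to\infty$.

**(C2)** *Any $r$ cells in one window contain at least $k+3\gamma\nu r$ nodes in total.*

There are $O(n)$ such families of cells. The number $Y$ of nodes in one of them is binomial with mean $y=\nu r\ge(1-8\gamma)D$. If $x>\varepsilon/10$, then $k$ is small and $y=\Omega(n)$, so a Chernoff bound suffices.

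Otherwise put $t'=1-(1-t)(1-\varepsilon/2)$. Then $t'\ge\max(t,\varepsilon/2)$ and $\log(1/t')\le2(1-t)/\varepsilon$. Using $D\ge d/(1-\varepsilon)$, we obtain
$$\begin{aligned}\mathbb P[Y<k+3\gamma y]&\le (t')^{-k-3\gamma y}e^{-(1-t')y}\\&\le\frac2\varepsilon\,t^{1-k}e^{-(1-t)(1-0.53\varepsilon)y}\\&\le\frac2\varepsilon\,t^{1-k}e^{-(1-t)(1+0.4\varepsilon)d}.\end{aligned}$$
Now $-\log g\le(1-t)d/\phi$, and $(1+b)/\phi\le1+0.4\varepsilon$ because $x\le\varepsilon/10$. So (C2) fails with probability $O(\Phi)$.

Assume (C1) and (C2), and consider a split. Call a cell *$S_0$-heavy* if it contains at least $\gamma\nu$ nodes of $S_0$. Define *$U_0$-heavy* in the same way, and call all other cells *light*. By (C1), heavy cells of opposite types are at distance greater than $\rho'$. By (C2), no window contains $r$ light cells.

We claim that heavy cells of both types cannot occur. Suppose that they do.

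If $J\le W$, let $A$ be the union of the $S_0$-heavy cells. Its $\rho'$-neighborhood misses every $U_0$-heavy cell. By (4), its area exceeds that of $A$ by at least $a'$. This excess is covered by light cells, so there are at least $r$ of them, a contradiction.

If $J>W$, take a closest pair of heavy cells of opposite types. Their distance is at most $2\rho$. Otherwise, all cells meeting the disk of radius $\rho'$ about the midpoint of a shortest segment between them would be light, and there are at least $r$ such cells.

The pair thus lies in a $W_0\times W_0$ block. Surround this block by $r$ concentric rings of cells within a window. Some ring has no light cell, so all its cells have the same type, say $U_0$. Let $A$ be the union of the $S_0$-heavy cells enclosed by that ring, which is nonempty. The $\rho'$-neighborhood of $A$ misses the ring and therefore stays inside it. As before, (4) yields $r$ light cells in the window. This proves the claim.

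We may now assume that no cell is $S_0$-heavy. Given a node $v\in S_0$, take $r$ cells which meet the disk of radius $\rho'$ about $v$. They lie within range of $v$. By (C2), they contain at least $2\gamma\nu r\ge\gamma D$ nodes of $U_0$. ∎

## IX. A proof of Theorem 3.4 (Part II)

We prove part (a). Fix $k$ and take $\varepsilon=1/2$, so that $\gamma=1/800$. By Proposition 7.1 we may assume that $\mu>1/2$ at time $s_k<1$. In particular $K>N/4$.

Fix $\ell>0$, and now let $s\ge s_k$ be the time at which $\Lambda_k=\ell$. At this time $\mu>1/2$, (6) holds, and $d\le D=O(L)$. Put $G_-=G_s$ and $G_+=G_{2s}$. Edges of $G_+$ have length at most $2\rho$. Since $\Lambda_k(2s)\to0$, whp $\delta(G_+)\ge k$. By Theorem 3.1, $\mathbb P[\delta(G_-)\ge k]\to e^{-\ell}$.

As $\ell$ is arbitrary, it suffices to show that whp no graph between $G_-$ and $G_+$ has $\kappa<k\le\delta$.

### A. Sets of bounded diameter

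**Lemma 9.1.** *For fixed $M\ge1$, whp no set $S$ with $|S|\ge2$ and diameter at most $M\rho$ has $|\partial S|<k$.*

**Proof.** Replace $G_-$ by the lower soft graph of Section VI-B. Since $\rho\to0$, the geometry is Euclidean. Measure lengths in units of $\rho$, and let the diameter of $S$ be attained by nodes at $(0,0)$ and $(u,0)$.

The two open unit half-disks which are centered at these nodes and face away from each other contain no node of $S$. Neither does the interior of the rectangle
$$[0,u/(8M^2)]\times[1/2,3/4].$$
Indeed, its points are at distance at least $u$ from $(u,0)$. They are also within range of $(0,0)$.

These three disjoint regions have total area $a(1+cu)$ in the original units, with $c=1/(32\pi M^2)$. Each node in them is joined to the corresponding endpoint independently, with the edge probability of the soft graph. By (6), fewer than $k$ are so joined with probability $O(n^{-1}e^{-cdu})$. Summing over pairs of endpoints gives
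$$O\Big(D\int_0^Mu\,e^{-cdu}\,du\Big)=O(D/d^2)=o(1).\qquad∎$$

### B. Confining a component

Define cells, splits, and heavy and light cells as before, at the new time $s$. Now $\nu=\Theta(L)$. Property (C1) holds whp, with the same proof. Put $r'=\lceil2aJ^2\rceil=O(1)$. For any constant window size $W$, the following also hold whp.

**(C3)** *Any $r'$ cells in one window contain at least $k+2\gamma\nu r'$ nodes in total.*

The mean is $y=\nu r'\ge2D\ge1.9L$, and the stated level is at most $0.003y$. Each of the $O(n)$ families thus fails with probability at most $e^{-0.9y}\le n^{-1.7}$.

**(C4)** *For a constant $M_1$ depending only on $k$, there are no disjoint sets $S',T$ with all of the following properties: $|T|<k$; $|S'|\ge M_1$; $S'$ lies in a window; and each node of $S'$ shares its cell with at least $\gamma\nu$ nodes outside $S'\cup T$, none of them adjacent to it in $G_-$.*

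By (2), the failure probability is at most
$$n^{k+1}\sum_{m\ge M_1}\big(W^2\nu\,e^{-\gamma\nu/4}\big)^m .$$
The base is at most $n^{-c}$ for an absolute constant $c>0$ and all large $n$. So any $M_1>(k+1)/c$ will do.

Let $G'$ lie between $G_-$ and $G_+$, with $\kappa(G')<k\le\delta(G')$. Form a split from the components of $G'-T$, where $T$ is a separating set with $|T|<k$. Take a closest pair of nodes $u\in S_0$, $v\in U_0$. Their distance is at most $6\rho$. Otherwise the disk of radius $3\rho$ about their midpoint would contain only nodes of $T$, contrary to (C3).

Surround $u$ and $v$ by $r'$ disjoint concentric square frames of cells, each of thickness greater than $2\rho(M_1+1)$. Choose the constant $W$ so that they fit in a window. By (C3), some frame has no light cell. By (C1), all its cells have the same type, say $U_0$.

By (C4), this frame contains fewer than $M_1$ nodes of $S_0$. No path of $G'$ within $S_0$ can therefore cross it. The component of $u$ in $G'-T$ thus lies in the window. It has at least two nodes and all its outside neighbors lie in $T$, which contradicts Lemma 9.1. Part (a) follows. ∎

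## X. A proof of Theorem 3.4 (Part III)

We prove part (c). By part (b), only times with $\mu\ge1/2$ need be considered. Let $F$ be the complement of $G_p$. It has edge probability $\bar\mu=1-\mu\le1/2$ and mean degree $\bar d=N\bar\mu$. Write $\Delta$ for its maximum degree.

If $\kappa(G_p)<\delta(G_p)$, then $F$ contains a complete bipartite graph with sides $S_0,U_0$ such that
$$|S_0|+|U_0|\ge\Delta+2,\qquad |S_0|,|U_0|\ge2.\tag{14}$$
The second condition follows from the first, because each side has at most $\Delta$ nodes.

The edge indicators of $\mathbb H$ are negatively associated [5, Section IX]. By the closure properties in [17], so are those of $F$, and so are increasing functions of disjoint sets of them. In particular, $j$ given pairs all lie in $F$ with probability at most $\bar\mu^j$, and Chernoff bounds apply [18].

*The range $\bar d\ge L^2$.* Fix $p$ in this range. Except with probability $e^{-\Omega(L^2)}$, we have $\Delta\ge0.9\bar d$, and no two nodes have more than $0.6\bar d$ common neighbors in $F$. Then both sides in (14) have at most $0.6\bar d$ nodes, hence at least $j=\lceil0.3\bar d\rceil$. Such a subgraph exists with probability at most $n^{2j}2^{-j^2}=e^{-\Omega(L^2)}$.

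Take a union bound over a grid of mesh at most $n^{-5}$ which includes the endpoints of the range. Whp no two labels $V_{ij}$ are within $n^{-5}$ of each other. Every graph in the range then occurs at a grid point.

*The range $\bar d\le L^2$, if nonempty.* At its first time, the expected number of copies of $K_{2,3}$ in $F$ is at most $n^5\bar\mu^6=o(1)$. So whp there is none throughout the range.

Let $p_2$ be the last time at which $\bar d\ge1/L$. At that time $\bar d\in[1/L,L^2]$. A degree in $F$ is a sum of independent indicators with means $1-p$ or $1-\alpha p$, both at most $2\sqrt{\bar\mu}$. Its law is therefore within $O(L^3/\sqrt n)$ in total variation of the Poisson law with mean $\bar d$.

Fix a set of $\lceil L^4\rceil$ nodes. Each has at least three $F$-neighbors outside the set with probability at least $L^{-3}/8$. By negative association, $\Delta\ge3$ at time $p_2$, except with probability $e^{-L/8}$. Up to time $p_2$, (14) would then give a copy of $K_{2,3}$, which has been excluded.

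If $p_2<1$, the expected number of four-cycles in $F$ at time $p_2$ is $O(L^{-4})$. So whp (14) fails at all later times as well. ∎

## Appendix: A proof of Proposition 3.5

Put $q=1-a$ and $\zeta=1/2-\rho^2$, and let $F$ be the complement of $G$. Write the displacement of $X_j$ from the antipode $X_i+(1/2,1/2)$ as $(z_1,z_2)\in[-1/2,1/2]^2$. Then $ij\in F$ exactly when
$$|z_1|+|z_2|-z_1^2-z_2^2<\zeta .$$
This region contains the open $\ell_1$-ball of radius $\zeta$ and lies in that of radius $2\zeta$. Hence $2\zeta^2\le q\le8\zeta^2$, and $F$ has no triangles for large $n$.

Four given nodes span a four-cycle with probability at least $(\zeta^2/2)^3\ge(q/16)^3$. To see this, place one node within $\ell_1$-distance $\zeta/2$ of the first, and the other two within that distance of its antipode. The expected number of four-cycles is thus at least $c_1c^3$, for an absolute constant $c_1>0$.

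A given forest with $j$ edges lies in $F$ with probability $q^j$. The expected number of connected five-sets is therefore $O(n^5q^4)=o(1)$. The expected number of pairs of disjoint connected four-sets is $O(c^6)$.

It follows that, with probability at least $c_1c^3-O(c^6)-o(1)$, one component of $F$ is a four-cycle and all others have at most three nodes. This bound stays positive for small $c$. On this event $\delta(G)=n-3$. Deleting the $n-4$ nodes outside the cycle leaves two disjoint edges of $G$, so $\kappa(G)\le n-4$. ∎
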